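\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Set mappings for graphs of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $w(G)$ be the least $N$ such that, whenever each edge $e$ of $K_N$ is assigned an edge $f(e)$ disjoint from $e$, some copy of $G$ has no vertex in the image of any of its edges. For cliques this is a problem of Erd\H{o}s and Hajnal from 1958. If $G$ has $m$ edges and no isolated vertices, then $w(G)$ lies between $\Omega(m/\log m)$ and $O(m)$, by results of Caro, Patk\'os, Tuza and Vizer and of Gishboliner, Jin and Sudakov. We close this gap for typical and for extremal graphs of given degree. For all $2\le d\le n/2$, almost every $d$-regular graph on $n$ vertices has $w(G)=\Theta(nd/\log d)$. For all $2\le d\le n/\log n$, the largest value of $w(G)$ among $n$-vertex graphs of maximum degree $d$ is $\Theta(nd/\log\min\{d,n/d\})$. The upper bound extends to irregular graphs, in terms of their degeneracy and spectral radius.
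\end{abstract}

\section{Introduction}\label{sec:intro}
In 1958, Erd\H{o}s and Hajnal \cite{EH} asked the following question. Suppose that $f$ assigns to every $k$-subset $X$ of $[N]$ an $\ell$-subset of $[N]\setminus X$. How large a set $P$ can we always find such that $f(X)$ misses $P$ for all $k$-subsets $X$ of $P$? Spencer \cite{Spencer} showed that $|P|=\Omega(N^{1/k})$ can be achieved. A random mapping shows that this is optimal up to a logarithmic factor. That factor was removed, using grid-like mappings, by F\"uredi \cite{Furedi} for $k=2$ and by Conlon, Fox and Sudakov \cite{CFS} for $\ell\ge (k-1)!$.

Caro, Patk\'os, Tuza and Vizer \cite{CPTV_Ramsey,CPTV_Turan} extended the question from cliques to arbitrary graphs. Let $f:E(K_N)\to E(K_N)$ satisfy $f(e)\cap e=\emptyset$ for all $e$. An embedding (that is, an injection) $\varphi:V(G)\to[N]$ is \emph{exclusive} if
$$f\big(\varphi(u)\varphi(v)\big)\cap\varphi(V(G))=\emptyset\qquad\text{for all }uv\in E(G).$$
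Let $w(G)$ be the least $N\ge4$ for which every such $f$ admits an exclusive embedding of $G$. The results above give $w(K_n)=\Theta(n^2)$. For a graph with $m$ edges and no isolated vertices, it is known that
\begin{equation}\label{eq:known}
\Omega\left(\frac{m}{\log m}\right)\le w(G)\le O(m).
\end{equation}
The lower bound is from \cite{CPTV_Ramsey} and comes from a random mapping. The upper bound is a recent theorem of Gishboliner, Jin and Sudakov \cite{GJS}, who asked whether the lower bound is ever the truth, in particular for $K_{n,n}$. (See Yang \cite{Yang} for recent progress on a related parameter.)

It is natural to ask what happens inside the gap in \eqref{eq:known}. Our first result determines the order of $w(G)$ for almost all graphs of any given degree.

\begin{theorem}\label{thm:typical}
Let $2\le d\le n/2$ with $nd$ even, and let $G$ be a uniformly random $d$-regular graph on $n$ vertices. Then, with probability tending to $1$ as $n\to\infty$,
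$$w(G)=\Theta\left(\frac{nd}{\log d}\right).$$
The same holds for the binomial random graph $G(n,d/n)$ when $2\log n\le d\le n/2$.
\end{theorem}

\noindent
In particular, almost every graph on $n$ vertices has $w(G)=\Theta(n^2/\log n)$, so the lower bound in \eqref{eq:known} is usually the truth. For typical sparse graphs, however, neither bound in \eqref{eq:known} is. When $d=\log n$, for example, a suitable structured mapping beats the bound $m/\log m$ by a factor of order $\log n/\log\log n$.

Our second result solves the corresponding extremal problem. The previous upper bound in terms of the maximum degree was $O(nd)$ \cite{GJS}.

\begin{theorem}\label{thm:extremal}
Let $1\le d\le n$. Every $n$-vertex graph $G$ of maximum degree at most $d$ satisfies
$$w(G)=O\left(\frac{nd}{\log\big(1+\min\{d,n/d\}\big)}\right).$$
Whenever $d\le n/\log n$, some such graph attains this bound up to an absolute constant factor.
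\end{theorem}

The maximum degree can be replaced by the degeneracy, provided that the largest adjacency eigenvalue is also taken into account.

\begin{theorem}\label{thm:degenerate}
Let $G$ be an $n$-vertex graph with degeneracy $d\ge\log^2 n$ and largest eigenvalue $\lambda$. Then
$$w(G)=O\left(\frac{nd}{\log\big(2+\min\{d,nd/\lambda^2\}\big)}\right).$$
\end{theorem}

\noindent
For example, suppose that $m\ge n\log^2n$ and that no subgraph of $G$ has average degree more than a constant times that of $G$. Then the upper bound in \eqref{eq:known} improves by a factor of $\log\big(2+m/(n+\lambda^2)\big)$, so it can be tight only if $\lambda^2=\Omega(m)$.

The extremal graphs in Theorem \ref{thm:extremal} are random regular graphs for $d\le\sqrt n$, and disjoint unions of copies of $K_{d,d}$ for larger $d$. The latter are covered by the following theorem.

\begin{theorem}\label{thm:twins}
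Let $G$ be an $n$-vertex $d$-regular graph, $d\ge1$, whose vertices have at most $r$ distinct neighbourhoods. Then $w(G)=\Omega\big(nd/\log(r\log n)\big)$.
\end{theorem}

\noindent
Thus $w(K_{n,n})=\Omega(n^2/\log\log n)$, so the lower bound in \eqref{eq:known} is not tight for this graph.

For the upper bounds, we reduce the problem to packing $G$ with a graph whose neighbourhoods span few edges. Logarithmic gains under such a condition go back to Johansson \cite{Johansson} and to Alon, Krivelevich and Sudakov \cite{AKS}, in the context of colouring. For packing, Kang, Kim and Zhang \cite{KKZ}, following work of Allen, B\"ottcher, Skokan and Sudakov on bipartite graphs, obtained such a gain when the neighbourhoods in one of the graphs have bounded fractional chromatic number. In our setting both graphs may contain large cliques, so we prove the two packing lemmas that we need. The first adapts the counting method of Rosenfeld \cite{Rosenfeld}, as used in \cite{HP,Martinsson}. The second adapts Johansson's weighting scheme. Our lower bounds build on the grid mappings of \cite{Furedi,CFS}.

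We prove the upper bounds in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:concluding} gives one further family for which $w$ can be determined, and lists what remains open.

Throughout, logarithms are natural and implied constants are absolute. We assume that $n$ is large, as the other cases only affect the constants. We allow $f(e)$ to be any set of at most two vertices disjoint from $e$. This does not change $w(G)$, because enlarging the sets $f(e)$ can only destroy exclusive embeddings. By restricting $f$ to subsets, we see that a mapping on $[N]$ with no exclusive embedding of $G$ proves $w(G)>N$.

\section{Proof of the upper bounds}\label{sec:upper}
An embedding $\varphi:V(G)\to V(H)$ is a \emph{packing} of $G$ with $H$ if it sends no edge of $G$ to an edge of $H$. Given $1\le D\le n$, we write
$$M:=20n,\qquad \gamma:=\frac Dn+\frac1{\sqrt D}.$$
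Note that $(D+1)/M\le\gamma$ and $1/D\le\gamma$. Call $H$ \emph{$(n,D)$-sparse} if it has $M$ vertices and maximum degree at most $D$, and every neighbourhood in $H$ spans at most $\gamma D^2$ edges.

\begin{lemma}\label{lem:reduction}
Let $1\le D\le n$. If an $n$-vertex graph $G$ packs with every $(n,D)$-sparse graph, then $w(G)=O(n^2/D)$.
\end{lemma}
\begin{proof}
Let $N=\lceil C_0n^2/D\rceil$ for a large constant $C_0$, and fix a mapping $f$ on $[N]$. For $S\subseteq[N]$, let $\Gamma_S$ be the graph on $S$ in which $xy$ is an edge if $f(xy)$ meets $S$. Any packing of $G$ with an induced subgraph of $\Gamma_S$ is an exclusive embedding. So it suffices to find $S$ such that $\Gamma_S$ has an $(n,D)$-sparse induced subgraph.

As in \cite{GJS}, we first discard the popular vertices. Let $X$ consist of the vertices lying in $f(e)$ for at most $2N$ edges $e$. Since $\sum_e|f(e)|\le N^2$, we have $|X|\ge N/2$. Put each vertex of $X$ in $S$ independently with probability $q:=60n/N$. With probability at least $0.9$ we have $|S|\ge23n$. Note that $Nq^2=O(D/C_0)$ and $q=O(D/(C_0n))$.

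Call an ordered pair $(x,z)$ \emph{heavy} if $z\in f(xy)$ for more than $10^5n$ vertices $y$. Call $x\in S$ \emph{heavy} if $(x,z)$ is heavy for some $z\in S$. There are at most $2N^2/(10^5n)$ heavy pairs, and each lies in $S$ with probability at most $q^2$. Hence the expected number of heavy vertices is at most $n/10$.

The expected number of edges of $\Gamma_S$ is at most $N^2q^3=O(nD/C_0)$. Next we count the triangles $x_1x_2x_3$ of $\Gamma_S$ having no heavy vertex. For each of these, choose vertices $z_{ij}\in f(x_ix_j)\cap S$. There are four cases, and in the last three we assume that no $z_{ij}$ lies in the triangle.
\begin{itemize}
\item Some $z_{ij}$ lies in the triangle. At most $N^2$ triples allow this, so the expected number of such triangles is at most $N^2q^3$.
\item The three vertices $z_{ij}$ are distinct. The expected number is $O(N^3q^6)$.
\item Exactly two of them coincide, say $z_{12}=z_{13}$. The pair $(x_1,z_{12})$ is not heavy, so given $x_1,x_2,z_{12}$ there are at most $10^5n$ choices for $x_3$. The expected number is $O(N^2nq^5)=O(N^3q^6)$.
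\item All three equal the same $z\in X$. The at most $2N$ edges $e$ with $z\in f(e)$ form $O(N^{3/2})$ triangles. The expected number is $O(N^{5/2}q^4)$.
\end{itemize}
The sum of these bounds is $O\big(n(D+D^3/n+D^{3/2})/C_0\big)=O(n\gamma D^2/C_0)$.

Delete from $\Gamma_S$ the heavy vertices, the vertices of degree more than $D$, and the vertices lying in more than $\gamma D^2$ of the triangles just counted. If $C_0$ is large, we delete at most $3n/10$ vertices in expectation, and hence at most $3n$ with probability at least $0.9$. So for some $S$ at least $20n$ vertices remain, and any $20n$ of them induce an $(n,D)$-sparse graph.
\end{proof}

A greedy algorithm packs a $d$-degenerate graph with $H$ when $dD\le n$. The next two lemmas allow $dD$ to be larger by a logarithmic factor.

\begin{lemma}\label{lem:count}
There is an absolute constant $C$ such that the following holds. Let $G$ be an $n$-vertex graph of maximum degree at most $d$, and let $H$ be $(n,D)$-sparse. Suppose that $h:=dD/M\ge1$ and $\gamma\le e^{-Ch}$. Then $G$ packs with $H$.
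\end{lemma}
\begin{proof}
For $U\subseteq V(G)$, let $\Phi(U)$ be the set of packings of $G[U]$ with $H$. Put $\beta:=16^{-h}/2$. We prove by induction on $|U|$ that
\begin{equation}\label{eq:growth}
|\Phi(U\cup\{u\})|\ge\beta M|\Phi(U)|\qquad\text{for all }u\notin U.
\end{equation}
Fix $U$ and $u$, and let $B$ be the set of neighbours of $u$ in $U$. By induction, $\Phi(U)\ne\emptyset$. Choose $\varphi\in\Phi(U)$ and $x\in V(H)$ uniformly and independently, and let $Z$ be the number of $v\in B$ with $\varphi(v)\in N_H(x)$. Then $\Ex[Z]\le h$, and \eqref{eq:growth} is equivalent to
$$\Pr[\,x\notin\varphi(U)\text{ and }Z=0\,]\ge\beta.$$
The events $\varphi(v)\in N_H(x)$ may be far from independent, since $B$ could even be a clique. We obtain conditional independence by hiding each $\varphi(v)$ among random decoys.

Put $\eta:=1/(100h)$, $t:=2/(\eta^2\beta)$ and $p:=t/M$. Since $t=e^{O(h)}$ and $M\ge1/\gamma$, we have $p<1$ and $\eta\beta M\ge2$ when $C$ is large. For each $v\in B$, let $R_v$ contain each vertex of $H$ independently with probability $p$, and put $A_v:=R_v\cup\{\varphi(v)\}$. We call the elements of $R_v$ \emph{decoys}. A decoy is \emph{inner} if it lies in $N_H(x)$, and \emph{outer} otherwise. For any set $A$,
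$$\Pr[A_v=A\mid\varphi]=p^{|A|-1}(1-p)^{M-|A|}\quad\text{if }\varphi(v)\in A,$$
and this probability is zero otherwise. Hence, given $x$ and the sets $A_v$, the packing $\varphi$ is uniform among the members of $\Phi(U)$ with $\varphi(v)\in A_v$ for all $v\in B$.

Let $W:=\{v\in B:A_v\cap N_H(x)\ne\emptyset\}$. Let $\mathcal F$ be the information consisting of $x$, the sets $A_v$, and the restriction $\psi$ of $\varphi$ to $U\setminus W$. For $v\in W$, let $A'_v$ be the set of $z\in A_v$ such that extending $\psi$ by $v\mapsto z$ gives a packing. Consider the following event $\mathcal E$, which is determined by $\mathcal F$.
\begin{enumerate}[label=(\alph*)]
\item The vertex $x$ lies neither in $\psi(U\setminus W)$ nor in any $A_v$ with $v\in W$.
\item $|A_v\cap N_H(x)|=1$ for all $v\in W$.
\item For distinct $v,v'\in W$, the sets $A_v$ and $A_{v'}$ are disjoint, and if $vv'\in E(G)$ then no edge of $H$ joins them.
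\item $A'_v\not\subseteq N_H(x)$ for all $v\in W$.
\end{enumerate}
Suppose that $\mathcal E$ holds, and condition on $\mathcal F$. By (c), the vertices $\varphi(v)$ with $v\in W$ are independent, and each is uniform in $A'_v$. By (b) and (d), $\rho_v:=\Pr[\varphi(v)\in N_H(x)\mid\mathcal F]\le1/2$. Therefore
$$\Pr[Z=0\mid\mathcal F]=\prod_{v\in W}(1-\rho_v)\ge4^{-\sum_v\rho_v}=4^{-\Ex[Z\mid\mathcal F]}.$$
Also, $x\notin\varphi(U)$ by (a). If $\Pr[\mathcal E]\ge1/2$, then $\Ex[Z\mid\mathcal E]\le2h$, and Jensen's inequality bounds the required probability from below by $4^{-2h}/2=\beta$. It remains to show that $\Pr[\mathcal E]\ge1/2$.

We have $\Ex[|W|]\le h+dpD\le2th$, so $|W|\le200th$ with probability at least $0.99$. The set $W$ is determined by $\varphi$, $x$ and the inner decoys, and is therefore independent of the outer decoys once $x$ is given. Hence the probability that $|W|\le200th$ and (a) fails is at most $n/M+200thp=1/20+O(t^2h\gamma)$. The probability that (b) fails is at most $d\big((D/M)pD+(pD)^2\big)=O(t^2h\gamma)$.

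For (d), let $L_v$ be the set of $z$ such that changing $\varphi(v)$ to $z$ gives a member of $\Phi(U)$. Each packing of $G[U\setminus\{v\}]$ has exactly $|L_v|$ extensions to $U$. So by the induction hypothesis,
$$\Pr[\,|L_v|\le\eta\beta M\,]\le\frac{\eta\beta M\,|\Phi(U\setminus\{v\})|}{|\Phi(U)|}\le\eta.$$
If $|L_v|>\eta\beta M$, then $R_v$ misses $L_v\setminus\{\varphi(v)\}$ with probability at most $e^{-p\eta\beta M/2}=e^{-1/\eta}\le\eta$. If (b) holds and (d) fails for $v$, then $\varphi(v)\in N_H(x)$ and $R_v$ misses $L_v\setminus\{\varphi(v)\}$. Since $x$ is independent of $\varphi$ and $R_v$, this happens for some $v$ with probability at most $d(D/M)\cdot2\eta=0.02$.

For (c), say that two vertices of $H$ \emph{clash} if they are equal or adjacent. Since $\varphi$ is a packing, a failure of (c) gives distinct $v,v'\in W$ and a decoy $z\in R_v$ which clashes with some $z'\in A_{v'}$. Let $c(x,y)$ be the number of vertices of $N_H(x)$ which clash with $y$. Swapping $v$ and $v'$ if necessary, we are in one of three cases.
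\begin{itemize}
\item The decoy $z$ is outer. Condition on $\varphi$, $x$ and the inner decoys, and assume that (b) holds and $|W|\le200th$. The expected size of $A_{v'}$ is at most $t+2$. So the expected number of such clashes is at most $|W|^2(t+2)p(D+1)=O(t^4h^2\gamma)$.
\item The decoy $z$ is inner, and $z'\in N_H(x)$. Summing $c(x,y)$ over $y\in N_H(x)$ for fixed $x$, or over $x\in N_H(y)$ for fixed $y$, gives at most $D+2\gamma D^2\le3\gamma D^2$. As $z'$ is either a decoy or $\varphi(v')$, the expected number of such clashes is at most $d^2(p^2+p/M)\cdot3\gamma D^2=O(t^2h^2\gamma)$.
\item The decoy $z$ is inner, and $z'=\varphi(v')\notin N_H(x)$. Then $v'$ has an inner decoy. For every $y$ we have $\sum_xc(x,y)\le D(D+1)$. So the expected number of such clashes is at most $d^2\cdot pD\cdot pD(D+1)/M\le t^2h^2\gamma$.
\end{itemize}
Altogether, $\mathcal E$ fails with probability at most $0.01+0.05+0.02+O(t^4h^2\gamma)$. This is less than $1/2$ when $C$ is large.
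\end{proof}

The proof above resamples the neighbours of $u$, which requires all degrees to be small. For degenerate graphs we instead embed the vertices one at a time.

\begin{lemma}\label{lem:weights}
There is an absolute constant $C$ such that the following holds. Let $G$ be an $n$-vertex graph with degeneracy $d$ and largest eigenvalue $\lambda$, and let $H$ be $(n,D)$-sparse. Suppose that $h:=dD/M\ge1$ and
$$\xi:=\gamma+\sqrt{\frac{\log n}{d}}+\frac{\lambda}{\sqrt{nd}}\le e^{-Ch}.$$
Then $G$ packs with $H$.
\end{lemma}
\begin{proof}
Put $K:=e^{100h}$. By taking $C$ large, we make $K^2h\xi$ smaller than any given positive constant. Order $V(G)$ so that each vertex has at most $d$ earlier neighbours. For each vertex $u$ not yet embedded and each $x\in V(H)$, we maintain a weight $p_u(x)$, initially equal to $1$. We say that $x$ is \emph{frozen} for $u$ if $p_u(x)>K$. The vertices $v$ of $G$ are processed in order, as follows.
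\begin{enumerate}[label=(\arabic*)]
\item Let $Y$ be the set of vertices of $H$ which are unused and not frozen for $v$. If $\sum_{x\in Y}p_v(x)<M/2$, stop and report failure.
\item Choose $\varphi(v)$ from the distribution $\pi$ on $Y$ which is proportional to $p_v$. Write $\kappa(x):=\pi(N_H(x))$.
\item For each later neighbour $u$ of $v$ and each $x$ not frozen for $u$, set $p_u(x)$ to $0$ if $\varphi(v)\in N_H(x)$, and divide it by $1-\kappa(x)$ otherwise.
\end{enumerate}
We have $\pi(x)\le2p_v(x)/M$ and $\pi(x)\le2K/M$, so $\kappa(x)\le2KD/M\le1/2$. Also $\sum_x\kappa(x)\le D$. Each $p_u(x)$ is a martingale with values in $\{0\}\cup[1,2K]$, and a frozen weight never changes. So if the process does not fail, it produces a packing. A single step changes $p_u$ by at most $KD+2K\sum_x\kappa(x)\le3KD$ in the $\ell_1$-norm.

For distinct vertices $u,u'$ not yet embedded, we follow the quantities
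\begin{gather*}
P_u:=\sum_xp_u(x),\qquad E_u:=\sum_xp_u(x)\log p_u(x),\qquad O_u:=\sum_{x\text{ used}}p_u(x),\\
I_{uu'}:=\sum_xp_u(x)p_{u'}(x),\qquad Q_{uu'}:=\sum_x\sum_{y\in N_H(x)}p_u(x)p_{u'}(y).
\end{gather*}
The \emph{drift} of a quantity is the sum, over the steps so far, of its expected change given the past.

Each of $P_u$, $E_u$ and $I_{uu'}$ changes in at most $2d$ predetermined steps, by $O(K^2D)$ each time. The same is true of $Q_{uu'}$, with the bound $O(K^2D^2)$. The quantity $O_u$ changes in two ways: by at most $3KD$ in at most $d$ steps through reweighting, and by at most $2K$ in every step through the newly used vertex. Observe that $D\sqrt{d\log n}\le h\xi M$ and $\sqrt{n\log n}\le\xi M$. We apply Azuma's inequality and take a union bound over all quantities and all times. With positive probability, each quantity always differs from its initial value plus its drift by $O(K^2h\xi)M$, or by $O(K^2h\xi)DM$ in the case of $Q_{uu'}$. Fix such an outcome. We show that the process does not fail.

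The drift of $P_u$ is zero, so $P_u\ge0.99M$. The expected value of $p_u(x)p_{u'}(y)$ changes only if $v$ is adjacent to both $u$ and $u'$ and neither weight is frozen. In that case, writing $\kappa(x,y):=\pi(N_H(x)\cap N_H(y))$, it is multiplied by
$$\frac{1-\kappa(x)-\kappa(y)+\kappa(x,y)}{(1-\kappa(x))(1-\kappa(y))}\le1+4\kappa(x,y).$$
Since $H$ is $(n,D)$-sparse, $\sum_x\sum_{y\in N_H(x)}\kappa(x,y)\le2\gamma D^2$. So the drift of $Q_{uu'}$ is at most $8K^2\gamma dD^2=8K^2h\gamma DM$. Similarly, the drift of $I_{uu'}$ is at most $4K^2D\,c(u,u')$, where $c(u,u')$ is the number of common neighbours preceding both $u$ and $u'$. Hence, at all times,
\begin{equation}\label{eq:pairs}
Q_{uu'}\le2DM\qquad\text{and}\qquad I_{uu'}\le1.1M+4K^2D\,c(u,u').
\end{equation}

When a neighbour $v$ of $u$ is embedded, the expected increase of $E_u$ is at most
$$\sum_xp_u(x)\log\frac1{1-\kappa(x)}\le2\sum_xp_u(x)\kappa(x)\le\frac{4Q_{uv}}M\le8D.$$
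Thus $E_u\le8dD+hM=9hM$. All terms of $E_u$ are nonnegative, so the vertices frozen for $u$ have total weight at most $E_u/\log K\le0.09M$.

Reweighting contributes no drift to $O_u$. When $v$ is embedded, the newly used vertex contributes at most $2\sum_x\pi(x)p_u(x)\le4I_{uv}/M$. Let $A$ be the adjacency matrix of $G$, and let $B$ be the set of earlier neighbours of $u$. Then $\sum_vc(u,v)\le\mathbf 1^{\mathsf T}A\mathbf 1_B\le\lambda\sqrt{nd}$. By \eqref{eq:pairs}, the drift of $O_u$ is at most
$$4.4n+\frac{16K^2D\lambda\sqrt{nd}}{M}\le4.4n+16K^2h\xi n.$$
Hence $O_u\le5n=M/4$. When $u$ is reached, the sum in step (1) is therefore at least $(0.99-0.09-0.25)M>M/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate} and of the upper bound in Theorem \ref{thm:extremal}]
Let $R:=\min\{d,n/d\}$ in Theorem \ref{thm:extremal}, and $R:=\min\{d,nd/\lambda^2\}$ in Theorem \ref{thm:degenerate}. A graph of degeneracy $d$ has a subgraph of minimum degree $d$, so it has $\lambda\ge d$. Thus $R\le\min\{d,n/d\}$ in both cases.

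If $R$ is less than a large constant, take $D=n/d$. Then $G$ packs greedily with every $(n,D)$-sparse graph, and Lemma \ref{lem:reduction} gives $w(G)=O(nd)$.

Otherwise, let $C$ be the larger of the constants in Lemmas \ref{lem:count} and \ref{lem:weights}. Put $h:=(\log R)/(5C)\ge1$ and $D:=hM/d\le n$. Then $\gamma\le20h/R+R^{-1/2}\le R^{-1/5}=e^{-Ch}$. In the setting of Theorem \ref{thm:degenerate}, we also have $\xi\le\gamma+R^{-1/4}+R^{-1/2}\le R^{-1/5}$. So the relevant packing lemma applies, and Lemma \ref{lem:reduction} gives $w(G)=O(n^2/D)=O(nd/\log R)$.
\end{proof}

To study random regular graphs, we use the following crude comparison with $G(n,p)$.

\begin{lemma}\label{lem:transfer}
Let $7\le d<n$ with $nd$ even, and let $p=d/(n-1)$. The probability of any event for a random $d$-regular graph is at most $d^{2n}$ times its probability for $G(n,p)$.
\end{lemma}
\begin{proof}
It suffices to show that $G(n,p)$ is $d$-regular with probability at least $d^{-2n}$. Its most likely number of edges is $nd/2$, which therefore has probability at least $n^{-2}$. There are at most $\binom{nd+n-1}{n-1}\le(e(d+1))^n$ degree sequences with sum $nd$.

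The regular sequence is the most frequent of these. Indeed, if $d_i\ge d_j+2$, then replacing $(d_i,d_j)$ by $(d_i-1,d_j+1)$ does not decrease the number of graphs. To see this, fix everything except which of $i,j$ is joined to each other vertex having exactly one neighbour in $\{i,j\}$. The two counts become $\binom{a+b}{a}$ and $\binom{a+b}{a-1}$ for some $a\ge b+2$, and the first is the smaller. Finally, $n^{-2}(e(d+1))^{-n}\ge d^{-2n}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:typical}]
In both models the maximum degree is at most $5d$ with high probability. So for $d\le n^{0.9}$ the bound follows from Theorem \ref{thm:extremal}.

For larger $d$, consider $G(n,p)$ with $n^{-0.1}\le p\le0.6$. Put $D:=(\log n)/(100p)$ and $s:=\lceil n^{0.7}\rceil$, so that $(1-p)^D\ge n^{-0.02}$. Call pairwise disjoint sets $F,Q_1,\dots,Q_s\subseteq V(G)$ an \emph{obstruction} if $|F|=s$, each $|Q_i|\le D$, and every vertex of $F$ has a neighbour in every $Q_i$. The probability that an obstruction exists is at most
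$$n^s(n+1)^{sD}\exp\big(-s^2n^{-0.02}\big)\le\exp\big(-n^{1.3}\big).$$
By Lemma \ref{lem:transfer}, with high probability there is no obstruction in either model.

Assume this, and let $H$ be $(n,D)$-sparse. Choose an independent set $X_0$ of size $s$ in $H$, and delete $X_0$ and its neighbours to obtain $H'$. This removes at most $n$ vertices. Take a packing of $G[U]$ with $H'$, where $U$ is as large as possible.

Suppose that $V(G)\setminus U$ contains a set $F$ of size $s$. As $s(D^2+1)\le n$, we can find unused vertices $x_1,\dots,x_s$ of $H'$ with pairwise disjoint neighbourhoods. Let $Q_i$ be the set of vertices of $U$ mapped into $N_H(x_i)$. By maximality, no vertex of $F$ can be mapped to $x_i$, so these sets form an obstruction. This contradiction shows that fewer than $s$ vertices are left over. Mapping them into $X_0$ completes the packing. Lemma \ref{lem:reduction} now gives $w(G)=O(n^2p/\log n)=O(nd/\log d)$.
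\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}
The factor $\log m$ in \eqref{eq:known} is the cost per vertex of a union bound over all embeddings. We construct mappings for which it suffices to know roughly where each vertex is placed.

Both constructions use a ground set $\mathcal G\times\mathcal I\times[s]$, where $|\mathcal I|=k$. The points $(g,i,j)$ with a given $g$ form a \emph{block}. Those with a given $(g,i)$ form a \emph{cell}, and those with a given $(g,j)$ form a \emph{row}. The number $N$ of points will satisfy
\begin{equation}\label{eq:size}
nk/200\le N\le nk/100,
\end{equation}
so there are at most $n/100$ rows.

Suppose that $\sigma(c,g)\in\mathcal I$ is given for every cell $c$ and every block $g$. For a point $a$ in a cell $c$, and a point $b=(g,i,j)$ in a different block, define
$$F(a,b):=\big(g,\sigma(c,g),j\big).$$
This point is in the row of $b$, and its position in that row depends on $a$ only through the cell of $a$.

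Given an embedding $\varphi$ of $G$, we speak of the cell, row and block of a vertex of $G$. In each row containing at least two vertices, arrange these vertices cyclically, and call the successor of $v$ the \emph{mate} of $v$. All but at most $n/100$ vertices have a mate, and distinct vertices have distinct mates. We will use the following observation.
\begin{quote}
$(\ast)$\quad Suppose that the mate of $v$ lies in the cell $(g,i)$, and that $u$ lies in a cell $c$ outside the block $g$. If $\sigma(c,g)=i$, then $F(\varphi(u),\varphi(v))$ is the image of the mate of $v$. In particular, it lies in $\varphi(V(G))\setminus\{\varphi(u),\varphi(v)\}$.
\end{quote}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:typical}]
For bounded $d$ we use $w(G)\ge n$, and for $d>\sqrt n$ we use \eqref{eq:known}. So let $d\le\sqrt n$ be large. Choose a prime $k$ between $d/(200\log d)$ and $d/(100\log d)$. Take $\mathcal G=\mathbb F_k^2$, $\mathcal I=\mathbb F_k$ and $s=\lfloor n/(100k^2)\rfloor$. Then $s\ge1$ and \eqref{eq:size} holds. Define
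$$\sigma\big((g',i'),g\big):=i'+\langle g',g\rangle.$$
Put $f(ab):=\{F(a,b),F(b,a)\}\setminus\{a,b\}$ if $a$ and $b$ are in different blocks, and $f(ab):=\emptyset$ otherwise.

Consider any embedding $\varphi$. Let $\mu(c)$ be the proportion of vertices lying in the cell $c$, so that $\mu(c)\le s/n\le1/(100k^2)$. Let $\nu(g,i)$ be the sum of $\mu(c)$ over all $c$ with $\sigma(c,g)=i$. Two distinct cells $c,c'$ have $\sigma(c,g)=\sigma(c',g)$ for at most $k$ of the $k^2$ blocks $g$. So, by the usual computation for universal hashing,
$$\sum_{g,i}\Big(\nu(g,i)-\frac1k\Big)^2=\sum_{g,i}\nu(g,i)^2-k\le k^2\sum_c\mu(c)^2\le\frac1{100}.$$
Call the cell $(g,i)$ \emph{good} if $\nu(g,i)\ge1/(2k)$. At most $k^2/25$ cells are not good, and together they contain at most $n/2500$ points. Hence at least $0.9n$ vertices $v$ have a mate in a good cell.

For such a vertex $v$, with mate in the cell $(g,i)$, let $T_v$ be the set of vertices whose cell $c$ lies outside the block $g$ and satisfies $\sigma(c,g)=i$. A block has $ks\le n/(100k)$ points, so $|T_v|\ge0.49n/k$. If $\varphi$ is exclusive, then $v$ has no neighbour in $T_v$, by $(\ast)$. So $G$ contains none of a set of at least $\frac12\cdot0.9n\cdot0.49n/k\ge n^2/(5k)$ pairs.

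This set of pairs is determined by the cell of each vertex and the cell of its mate, if it has one. There are at most $(k^3(k+1))^n\le d^{4n}$ possibilities for these data. Therefore, for $p\ge d/n$, the probability that $G(n,p)$ has an exclusive embedding is at most
$$d^{4n}\exp\Big(-\frac{pn^2}{5k}\Big)\le d^{4n}\cdot d^{-20n}=d^{-16n}.$$
By Lemma \ref{lem:transfer}, the probability for a random $d$-regular graph is at most $d^{-14n}$. In both models we conclude that, with high probability, $w(G)>N=\Omega(nd/\log d)$.
\end{proof}

In the next proof $G$ is fixed and the mapping is random. One of the two points of $f(e)$ is given by $F$. The other is used to force an exclusive embedding to occupy many different cells.

\begin{proof}[Proof of Theorem \ref{thm:twins}]
If $r\ge n^{0.1}$, then the theorem follows from \eqref{eq:known}, so assume that $r<n^{0.1}$. Vertices with the same neighbourhood form a \emph{class}. Whether two vertices are adjacent depends only on their classes. Each class has size at most $d$, so $d\ge n/r\ge n^{0.9}$. Put
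$$\rho:=r\log n,\qquad k:=\Big\lfloor\frac{d}{10^4\log\rho}\Big\rfloor,\qquad s:=\Big\lfloor\frac{d}{10^4\log n}\Big\rfloor,\qquad t:=\Big\lfloor\frac n{100s}\Big\rfloor,$$
and take $\mathcal G=[t]$ and $\mathcal I=[k]$. Then \eqref{eq:size} holds, $N\le n^2$, and the number of cells is $tk\le n\log n$.

Choose the values $\sigma(c,g)\in[k]$ uniformly at random. For each pair $ab$, choose $f_2(ab)$ by picking one of $a,b$ at random and then picking a uniformly random point of its cell. All these choices are independent. If the block of $a$ precedes the block of $b$, put $f(ab):=\{F(a,b),f_2(ab)\}\setminus\{a,b\}$. If $a$ and $b$ are in the same block, put $f(ab):=\{f_2(ab)\}\setminus\{a,b\}$. We show that, with high probability, no embedding is exclusive. Given an embedding, call a vertex \emph{solitary} if no other vertex lies in its cell.

First, fix an embedding $\varphi$ with at least $n/100$ non-solitary vertices. For each of them, say $v$, choose another vertex $v'$ in the same cell. At least $(n/100)(d-1)/2\ge nd/300$ edges of $G$ have the form $uv$ with $v$ non-solitary and $u\ne v'$. Independently for each of these edges, $f_2(\varphi(u)\varphi(v))=\varphi(v')$ with probability at least $1/(2s)$. So $\varphi$ is exclusive with probability at most $\exp(-nd/(600s))\le n^{-10n}$. There are at most $n^{2n}$ embeddings, so with high probability none of this kind is exclusive.

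Now consider an embedding with fewer than $n/100$ non-solitary vertices. Let $B_v$ be the set of solitary neighbours of $v$ lying in blocks which precede the block of $v$. Each block contains at most $k\le d/100$ solitary vertices. Counting the edges between solitary vertices in different blocks gives
$$\sum_v|B_v|\ge\frac{nd}2-\frac{nd}{100}-\frac{nk}2\ge0.48nd.$$
As $|B_v|\le d$, at least $0.23n$ vertices have $|B_v|\ge d/4$. At least $n/5$ of these have a solitary mate, and we call those \emph{active}.

The \emph{record} of the embedding lists the cells of the solitary vertices. For each such cell, it gives the class of the vertex in the cell and, if that vertex is the mate of an active vertex $v$, the class of $v$. The number of possible records is at most
$$\sum_{i\le n}\binom{tk}{i}\cdot\big(r(r+1)\big)^n\le\big(2er^2\log n\big)^n\le\rho^{4n}.$$

For each active $v$, the record determines the cell $(g,i)$ of its mate, and hence the block $g$ of $v$. It therefore also determines the cells of the vertices of $B_v$. If the embedding is exclusive, then $(\ast)$ gives $\sigma(c,g)\ne i$ for each of these cells $c$. The vertices of $B_v$ lie in distinct cells, and so do the mates of the active vertices. So we obtain at least $(n/5)(d/4)=nd/20$ distinct conditions, which depend only on the record. If $z$ of them concern the same variable $\sigma(c,g)$, then these $z$ hold with probability $1-z/k\le e^{-z/k}$. Thus all of them hold with probability at most $\exp(-nd/(20k))\le\rho^{-500n}$.

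A union bound over the records shows that, with high probability, no embedding of the second kind is exclusive either. Hence $w(G)>N=\Omega(nd/\log\rho)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:extremal}]
For $d=1$ we use $w(G)\ge n$. For $2\le d\le\sqrt n$, Theorem \ref{thm:typical} supplies a suitable $d$-regular graph on $n$ or $n-1$ vertices. For $\sqrt n<d\le n/\log n$, take $\lfloor n/(2d)\rfloor$ disjoint copies of $K_{d,d}$, and apply Theorem \ref{thm:twins} with $r=n/d$. Here $\log(r\log n)\le2\log(n/d)$. In each case, we add isolated vertices to bring the total to $n$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}
The numbers of vertices and edges do not determine the order of $w(G)$, even for regular graphs. Write $rK_{d,d}$ for the disjoint union of $r$ copies of $K_{d,d}$.

\begin{proposition}\label{prop:bicliques}
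If $r\ge\max\{2,\log d\}$, then $w(rK_{d,d})=\Theta\big(rd+rd^2/\log r\big)$.
\end{proposition}
\begin{proof}
Put $n=2rd$. As $\log n=O(r)$, the lower bound follows from Theorem \ref{thm:twins} and the bound $w(rK_{d,d})\ge n$.

For the upper bound, let $D=n\min\{1,(\log r)/d\}$, and let $H$ be $(n,D)$-sparse. We pack the copies of $K_{d,d}$ one at a time. Take disjoint sets $Y,Z$, each consisting of $9n$ unused vertices. Repeat the following $d$ times: choose a new vertex of $Z$ with at most $D|Y|/(8n)$ neighbours in the current set $Y$, and delete these neighbours from $Y$. Such a vertex exists by averaging. At the end, $|Y|\ge9ne^{-dD/(4n)}\ge9n/r\ge d$. So the chosen vertices, together with any $d$ vertices of $Y$, can host the next copy. Now apply Lemma \ref{lem:reduction}.
\end{proof}

\noindent
When $d$ is about $\log n$, this graph has $w(G)=\Theta(n)$, whereas almost every $d$-regular graph has $w(G)=\Theta(n\log n/\log\log n)$. Letting $r$ vary between $\log d$ and $d$ shows that $m/w(G)$ can have any order of magnitude between $\log\log m$ and $\log m$.

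We do not settle the extremal problem for $d>n/\log n$. In that range, Theorems \ref{thm:extremal} and \ref{thm:twins} determine the answer only up to a factor of $O(\log\log n)$.

\begin{problem}
Can $\log(r\log n)$ be replaced by $\log r$ in Theorem \ref{thm:twins}?
\end{problem}

We were also unable to replace the degeneracy in Theorem \ref{thm:degenerate} by the average degree. When $G$ has dense parts of very different sizes, the host set for a larger part has to avoid the images of the edges in the smaller parts. One then needs the surviving vertices to remain well distributed. We expect that this can be arranged, which would sharpen the theorem of \cite{GJS} for all graphs.

\begin{conjecture}
Every graph $G$ with $n$ vertices, $m$ edges, no isolated vertices and largest eigenvalue $\lambda$ satisfies
$$w(G)=O\left(\frac{m}{\log\big(2+m/(n+\lambda^2)\big)}\right).$$
\end{conjecture}

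Finally, it is shown in \cite{GJS} that the analogue of $w$ for $k$-uniform hypergraphs with $n$ vertices and maximum degree $d$ is $O(k^2nd)$. It would be interesting to find the counterparts of Theorems \ref{thm:typical} and \ref{thm:extremal} in that setting.

\end{document}
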